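\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand\CC{{\mathbb C}}
\newcommand\HH{{\mathbb H}}
\newcommand\cB{{\mathcal B}}
\newcommand\cE{{\mathcal E}}
\newcommand\cF{{\mathcal F}}
\newcommand\cS{{\mathcal S}}
\renewcommand{\Re}{\operatorname{Re}}
\let\wh=\widehat
\let\ol=\overline
\let\la=\lambda

\begin{document}

\title[Burnol's formula by a dilation]{On Burnol's formula for the
Sonine spaces: a proof by dilation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Burnol's formula for the de~Branges function of the Sonine spaces of the
cosine transform is proved, without distributions or differential
equations, by computing one integral in two ways.

\medskip
\noindent\textsc{R\'esum\'e.}
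La formule de Burnol pour la fonction de de~Branges des espaces de Sonine
est d\'emontr\'ee, sans distributions ni \'equations diff\'erentielles, en
calculant une m\^eme int\'egrale de deux fa\c cons.
\end{abstract}

\maketitle

\section{De Branges spaces and their kernels}

We first set out the little that is needed from de~Branges's theory, with
the critical line as axis of symmetry. An entire function $E$ satisfies the
\emph{de~Branges condition} if $|E(w)|>|E(1-\ol w)|$ for $\Re w>1/2$. Put
$G^\#(w)=\ol{G(1-\ol w)}$. The space $\cB(E)$ consists of the entire
functions $G$ for which $G/E$ and $G^\#/E$ lie in the Hardy space $\HH^2$ of
the half-plane $\Re w>1/2$, with
\[
\|G\|^2=\frac1{2\pi}\int_{\Re s=1/2}\Big|\frac{G(s)}{E(s)}\Big|^2\,|ds|.
\]
It is a Hilbert space. When $E$ is real on the real axis, its reproducing
kernel is given by
\begin{equation}\label{kernel}
K_E(z,w)=\frac{E(z)E(w)-E(1-z)E(1-w)}{z+w-1},
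\end{equation}
in the sense that $K_E(\cdot,w)\in\cB(E)$ and
$G(w)=\big(G,K_E(\cdot,\ol w)\big)$ for all $w\in\CC$ and $G\in\cB(E)$. These
two facts follow from Cauchy's formula in $\HH^2$; see
\cite[Theorems 19 and 21]{bra} or \cite[pp.~220--228]{dymkean}. Nothing else
from the theory will be used.

\section{The Sonine spaces of the cosine transform}

Write $[f,g]=\int_0^\infty f(t)g(t)\,dt$, without complex conjugation,
whenever $fg$ is integrable. The cosine transform
$\cF_+f(x)=2\int_0^\infty\cos(2\pi xt)f(t)\,dt$ is a unitary involution of
$L^2=L^2(0,\infty)$. It commutes with conjugation, satisfies
$[\cF_+f,g]=[f,\cF_+g]$, and takes $f(\rho t)$ to
$\rho^{-1}(\cF_+f)(t/\rho)$. The transform of an integrable function is
bounded and continuous, and it is entire if the function has bounded support.

If $f\in L^2$ vanishes near $0$, its Mellin transform
$\wh f(w)=\int_0^\infty f(t)t^{-w}dt$ is analytic for $\Re w>1/2$. It is a
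Laplace transform in the variable $\log t$, so its values for large real $w$
determine $f$.

Fix $\la>0$. The Sonine space $K_\la$ is the closed subspace of those
$f\in L^2$ for which both $f$ and $\cF_+f$ vanish on $(0,\la)$. Let
\[
\gamma(w)=\pi^{-w/2}\Gamma(w/2),\qquad
\cS_\la=\{\gamma\wh f: f\in K_\la\},\qquad
\|\gamma\wh f\,\|^2=\int_0^\infty|f(t)|^2dt .
\]
De~Branges \cite{bra64,bra} showed that the elements of $\cS_\la$ extend to
entire functions and form a space $\cB(E)$. We do not assume this; it will
come out of the proof.

Burnol found an explicit $E$ in \cite{sonine}, where the proof is sketched.
The full proof is in \cite[\S\S5--6]{hankel}. It is written there for the
kernel $J_0(2\sqrt{xy})$ and carries over to the cosine, as explained in
\cite{bound}. His method is to apply $t\,d/dt+w$ to the vector which
represents evaluation at $w$. That vector has a jump, so the result is a
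distribution. It has to be identified with a combination of two special
distributions, and one needs a theory of the Mellin transforms of such objects
(see also \cite{copoisson}). Suzuki \cite{suzuki1,suzuki2} has axiomatized,
generalized and in places simplified the method, in a setting where the cut-off
varies and the solutions of the integral equations are differentiated with
respect to it.

In this Note we pair one evaluator with a dilate of another. Each of the two
can be used to compute the pairing, and comparing the answers gives the
reproducing kernel together with its normalization (Theorem~\ref{dilation}).
The evaluators are never differentiated, and $\la$ stays fixed. Burnol's
theorem (Theorem~\ref{main}) then follows in a few lines.

\section{Evaluators and their dilates}

Let $P$ be multiplication by the indicator function of $(0,\la)$, and let
$F=P\cF_+P$, acting on $L^2(0,\la)\subset L^2$. The kernel of $F$ is real,
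symmetric and bounded, so $F$ is compact. If $Fh=\pm h$, then
$\|P\cF_+h\|=\|h\|=\|\cF_+h\|$, so the entire function $\cF_+h$ vanishes on
$(\la,\infty)$, and $h=0$. Hence $1+F$ and $1-F$ are invertible.

\begin{definition}
For $\Re w>1/2$ let $\tau_w(t)=t^{-w}\mathbf 1_{t>\la}$. Define
$p_w,q_w\in L^2(0,\la)$ by the two equations
\begin{equation}\label{pq}
(1\pm F)(q_w\pm p_w)=P\cF_+\tau_w,
\end{equation}
and put $X_w=\tau_w-p_w-\cF_+q_w$.
\end{definition}

\begin{lemma}\label{evaluator}
The function $X_w$ is a non-zero element of $K_\la$, and $[X_w,f]=\wh f(w)$
for all $f\in K_\la$.
\end{lemma}

\begin{proof}
The half-difference and the half-sum of the equations \eqref{pq} are
$p_w+Fq_w=0$ and $q_w+Fp_w=P\cF_+\tau_w$. They say that $PX_w=0$ and
$P\cF_+X_w=0$. For every $f\in L^2$,
\begin{equation}\label{pairing0}
[X_w,f]=[\tau_w,f]-[p_w,f]-[q_w,\cF_+f],
\end{equation}
which is $\wh f(w)$ when $f\in K_\la$. If $X_w$ were zero, $t^{-w}$ would agree
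with the entire function $\cF_+q_w$ on $(\la,\infty)$, hence on $(0,\infty)$.
But $t^{-w}$ is unbounded near $0$.
\end{proof}

In particular
\[
k(z,w):=[X_z,X_w]=\wh{X_z}(w)=\wh{X_w}(z)
\]
is analytic in each variable for $\Re z,\Re w>1/2$. Since
$X_{\ol w}=\ol{X_w}$, we have $k(\ol w,w)=\|X_w\|^2>0$.

Now let $\Re w>1$. Then $\tau_w$ is integrable, and the functions
\[
a_w(t)=t^{-w}-\cF_+q_w(t),\qquad b_w(t)=\cF_+(\tau_w-p_w)(t)
\]
are continuous on all of $(0,\infty)$. To the right of $\la$ they are equal to
$X_w$ and $\cF_+X_w$. To the left of $\la$, where $X_w$ and $\cF_+X_w$ vanish,
they are equal to $t^{-w}+p_w$ and $q_w$. So for any $f\in L^2$ vanishing
near $0$, \eqref{pairing0} reads
\begin{equation}\label{pairing}
[X_w,f]=\wh f(w)-\int_0^\la a_w(t)f(t)\,dt-\int_0^\la b_w(t)\,\cF_+f(t)\,dt .
\end{equation}

\begin{theorem}\label{dilation}
For $\Re z>1$ and $\Re w>1$,
\[
(z+w-1)\,k(z,w)=\la\big(a_z(\la)a_w(\la)-b_z(\la)b_w(\la)\big).
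\]
\end{theorem}

\begin{proof}
Let $\rho>1$ and $I=\int_0^\infty X_w(t)X_z(\rho t)\,dt$.

First, $I=[X_w,f]$ with $f(t)=X_z(\rho t)$. Here $f$ vanishes on
$(0,\la/\rho)$ and $\cF_+f$ vanishes on $(0,\rho\la)$, so \eqref{pairing} gives
\[
I=\rho^{w-1}k(z,w)-\int_{\la/\rho}^\la a_w(t)\,a_z(\rho t)\,dt .
\]
Second, $I=[X_z,g]$ with $g(t)=\rho^{-1}X_w(t/\rho)$. Here $g$ vanishes on
$(0,\rho\la)$ and $\cF_+g(t)=(\cF_+X_w)(\rho t)$ vanishes on $(0,\la/\rho)$, so
\eqref{pairing} gives
\[
I=\rho^{-z}k(z,w)-\int_{\la/\rho}^\la b_z(t)\,b_w(\rho t)\,dt .
\]
Therefore
\[
(\rho^{w-1}-\rho^{-z})\,k(z,w)
=\int_{\la/\rho}^\la\big(a_w(t)a_z(\rho t)-b_z(t)b_w(\rho t)\big)\,dt .
\]
The integrand is continuous in $(t,\rho)$. Divide by $\rho-1$ and let
$\rho\to1$.
\end{proof}

\begin{remark}
The vector $X_w$ is the orthogonal projection of $\tau_w$ on $K_\la$, and its
construction by inverting $1\pm F$ is taken from \cite{sonine}. The dilation is
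a finite substitute for Burnol's operator $t\,d/dt+w$. Using a finite dilation
to avoid differentiating is a known device: it is how Weidmann
\cite{weidmann} proves the virial theorem.
\end{remark}

\section{Burnol's two auxiliary functions}

It remains to compute $a_w(\la)$ and $b_w(\la)$. Let $c(t)=2\cos(2\pi\la t)$,
so that $[c,f]=\cF_+f(\la)$ for integrable $f$. The functions $\psi_\pm^\la$
below are those of \cite{sonine}.

\begin{definition}
Let $h_\pm=(1\pm F)^{-1}Pc$, and put
\[
\psi^\la_\pm=c\mp\cF_+h_\pm,\qquad
u=\tfrac12(\psi^\la_++\psi^\la_-),\qquad
v=\tfrac12(\psi^\la_+-\psi^\la_-).
\]
\end{definition}

The functions $\psi^\la_\pm$, $u$, $v$ are entire, and they are real and
bounded on $(0,\infty)$. Since $P\psi^\la_\pm=Pc\mp Fh_\pm=h_\pm$, we have
\begin{equation}\label{uv}
u=c-\cF_+Pv,\qquad v=-\cF_+Pu .
\end{equation}
An integration by parts in $v(t)=-2\int_0^\la\cos(2\pi ty)u(y)\,dy$ shows that
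$v(t)=O(1/t)$ as $t\to+\infty$.

\begin{lemma}\label{values}
For $\Re w>1$ we have $a_w(\la)=\la^{-w}+[v,\tau_w]$ and
$b_w(\la)=[u,\tau_w]$.
\end{lemma}

\begin{proof}
By \eqref{pq} and the symmetry of $F$,
\[
[\cF_+h_\pm,\tau_w]=[h_\pm,(1\pm F)(q_w\pm p_w)]=[c,q_w\pm p_w].
\]
Hence
\[
[\psi^\la_\pm,\tau_w]=[c,\tau_w-p_w]\mp[c,q_w]
=b_w(\la)\pm\big(a_w(\la)-\la^{-w}\big).
\]
Take the half-difference and the half-sum.
\end{proof}

The two values are linked by a functional equation. We obtain it as Riemann
did for the zeta function, from the Gaussian.

\begin{lemma}\label{entire}
The function $M(w)=\gamma(w)\big(\la^{-w}+\int_\la^\infty v(t)t^{-w}dt\big)$,
defined for $\Re w>0$, extends to an entire function, and
$M(1-w)=\gamma(w)[u,\tau_w]$ for $\Re w>1$.
\end{lemma}

\begin{proof}
For $x>0$ let $g_x(t)=2e^{-\pi x^2t^2}$. Then $\cF_+g_x=x^{-1}g_{1/x}$, and
$\int_0^\infty g_x(t)x^{w-1}dx=\gamma(w)t^{-w}$ for $\Re w>0$. By \eqref{uv},
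\[
g_x(\la)-[Pv,g_x]=[u,\cF_+g_x],\qquad [v,g_x]=-[Pu,\cF_+g_x].
\]
Adding these gives
\[
\theta(x):=g_x(\la)+\int_\la^\infty v(t)g_x(t)\,dt
=\frac1x\int_\la^\infty u(t)g_{1/x}(t)\,dt .
\]
As $u$ and $v$ are bounded, the first expression is $O(e^{-\pi\la^2x^2})$ for
$x\ge1$, and the second is $O(x^{-1}e^{-\pi\la^2/x^2})$ for $x\le1$. So
$\int_0^\infty\theta(x)x^{w-1}dx$ is entire. By the first expression and
Fubini's theorem it equals $M(w)$ for $\Re w>0$. For $\Re w>1$, the second
expression and Fubini's theorem give
\[
M(1-w)=\int_0^\infty x^{-1}\theta(1/x)\,x^{w-1}dx=\gamma(w)[u,\tau_w].
\qedhere
\]
\end{proof}

\section{The function $\cE_\la$ and the jump of the evaluators}

\begin{theorem}[Burnol \cite{sonine}]\label{main}
The integral in
\[
\cE_\la(w)=\pi^{-w/2}\Gamma(w/2)\Big(\la^{1/2-w}+\frac{\sqrt\la}2
\int_\la^\infty\big(\psi^\la_+(t)-\psi^\la_-(t)\big)t^{-w}dt\Big)
\]
converges absolutely for $\Re w>0$. The function $\cE_\la$ extends to an entire
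function which satisfies the de~Branges condition, and $\cS_\la=\cB(\cE_\la)$
with equality of norms.
\end{theorem}

\begin{proof}
The integral converges absolutely because $v(t)=O(1/t)$. By
Lemma~\ref{entire}, $E:=\cE_\la=\sqrt\la\,M$ is entire. It is real on
$(0,\infty)$, hence on the real axis. For $\Re w>1$, Lemmas \ref{values}
and~\ref{entire} give
\[
E(w)=\sqrt\la\,\gamma(w)\,a_w(\la),\qquad
E(1-w)=\sqrt\la\,\gamma(w)\,b_w(\la).
\]
Put $Z_w=\gamma(w)X_w$ and define $K_E$ by \eqref{kernel}.
Theorem~\ref{dilation} becomes
\begin{equation}\label{gram}
[Z_z,Z_w]=K_E(z,w).
\end{equation}
By analytic continuation, one variable at a time, this holds for
$\Re z,\Re w>1/2$. Taking $z=\ol w$ gives the de~Branges condition:
\[
|E(w)|^2-|E(1-\ol w)|^2=(2\Re w-1)\,|\gamma(w)|^2\,\|X_w\|^2>0 .
\]

Now let $w$ range over the real interval $(1,\infty)$. The $Z_w$ are real. They
span a dense subspace of $K_\la$, since an $f\in K_\la$ orthogonal to them has
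$\wh f=0$ on $(1,\infty)$. The $K_E(\cdot,w)$ span a dense subspace of
$\cB(E)$, since an entire function vanishing on $(1,\infty)$ is zero. By
\eqref{gram} the two families have the same scalar products. So there is a
unitary map $U$ of $K_\la$ onto $\cB(E)$ with $UZ_w=K_E(\cdot,w)$. For
$f\in K_\la$ and $w>1$,
\[
(Uf)(w)=(Uf,UZ_w)=(f,Z_w)=\gamma(w)\wh f(w).
\]
Thus $Uf$ is an entire continuation of $\gamma\wh f$, and $\cS_\la=\cB(E)$
isometrically.
\end{proof}

It follows that for every $w\in\CC$ there is a unique $Z_w\in K_\la$ with
$[f,Z_w]=(Uf)(w)$ for all $f\in K_\la$; for $\Re w>1/2$ it is the vector used
above. We also recover the companion result of \cite{sonine}.

\begin{theorem}[Burnol \cite{sonine}]
For every $w\in\CC$, the evaluator $Z_w$ is continuous on $(\la,\infty)$ and
has a limit $Z_w(\la+)$ at $\la$, and $\cE_\la(w)=\sqrt\la\,Z_w(\la+)$.
\end{theorem}

\begin{proof}
With $E=\cE_\la$, consider for $t\ge\la$ the continuous function of polynomial
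growth
\[
Y(t)=\sqrt\la\;t^{-w}\Big(E(w)\la^{w-1}
+\int_\la^t\big(E(w)v(y)-E(1-w)u(y)\big)y^{w-1}dy\Big).
\]
For large real $z$, Fubini's theorem and Lemma~\ref{entire} give
$\gamma(z)\int_\la^\infty Y(t)t^{-z}dt=K_E(z,w)$. Also
$\gamma(z)\wh{Z_w}(z)=[Z_z,Z_w]=(UZ_z)(w)=K_E(z,w)$. By uniqueness for the
Laplace transform, $Z_w=Y$ almost everywhere on $(\la,\infty)$. Finally
$\sqrt\la\,Y(\la)=E(w)$.
\end{proof}

The proof of Theorem~\ref{dilation} also explains the two terms in
\eqref{kernel}. A small dilation pushes a Sonine function across the point
$\la$, which produces $E(z)E(w)$. The inverse dilation pushes the cosine
transform across $\la$, which produces $E(1-z)E(1-w)$.

\end{document}
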